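\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\g{\gamma}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\T{\mathcal T}
\def\PP{\mathcal P}
\def\NN{\mathcal N}
\def\n{\mathbf n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Closed discrete curves in $\R^3$ and bounded trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrals of the discrete Hashimoto and mKdV flows are shown to map closed
discrete curves onto a convex set. This leads to a complete list of the closed
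discrete elastic curves with any number of vertices, together with their Morse
indices. For the higher flows we prove that every closed invariant curve can be
deformed through invariant curves into the regular polygon.
\end{abstract}

\section{Introduction}

This paper is about closed discrete curves which move rigidly under integrable
flows. A closed discrete curve is an $N$-periodic map $\g:\Z\to\R^3$ whose edges
$S_j=\g_{j+1}-\g_j$ have length one. Such curves carry a hierarchy of commuting
flows. It starts with the tangential flow and the discrete Hashimoto flow, and on
planar curves it contains the discrete mKdV flow. All these flows conserve the
bending energy
\[
E=\sum_{j=1}^N\log\Bigl(1+\frac{\kappa_j^2}{4}\Bigr),\qquad
\kappa_j=2\tan\frac{\angle(S_{j-1},S_j)}{2},
\]
of Bobenko and Suris \cite{BS}, whose critical points are the discrete elastic
curves.

Hoffmann and Kutz \cite{HK} obtained the planar flows as a Euclidean reduction
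of flows of Toda type. They showed that elastic curves are invariant under the
discrete mKdV flow, and they asked which curves belong to the other flows. The
local theory has since been developed further \cite{HSS}, closed examples have
been constructed \cite{HS}, and the convergence of minimizers under refinement
has been studied \cite{SSW}. We know of no classification of the closed discrete
elastic curves, not even in the plane. For smooth curves, Langer and Singer
\cite{LS84,LS85} classified the closed elastic curves and proved that only the
circle is stable. Ivey and Singer \cite{IS} treated closed elastic rods, and
Calini and Ivey \cite{CI07} constructed closed invariant curves of the higher
flows near multiply covered circles. We proceed as follows.

In section \ref{sec:flows} we recall the flows. Their integrals are the
coefficients of a trigonometric polynomial $T$.

In section \ref{sec:convex} it will be shown that the polynomials of closed
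curves are exactly those with $|T|\le1$ and $T=1+O(\theta^4)$. These form a
convex set. On immersed curves the map $\g\mapsto T$ is open, and all its fibres,
including the singular ones, are connected.

Section \ref{sec:invariant} deals with flows of arbitrary order. In
\ref{sub:criterion} the invariant curves are characterized by a genus. We also
show that a local minimizer of one integral, with the lower ones fixed, is always
a global minimizer. In \ref{sub:folding} closed curves of every genus are
constructed from systems of intervals. In \ref{sub:deform} we prove that for
$g\ge2$ the closed curves of genus at most $g$ form a connected set, and that
this remains true under any upper bound on the energy.

In section \ref{sec:elastic} the problem is solved completely for the flows of
order one. In \ref{sub:class} all closed elastic rods and elastic curves are
listed. Up to Euclidean motion the latter are the regular star polygons
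$\{N/k\}$ with $1\le k<N/2$, and one circle of curves for each pair of positive
integers $(k,l)$ with $k+l<N/2$. In \ref{sub:index} we find that $E$ is a
Morse--Bott function, with the indices $2k-2$ and $2(k+l)-3$ respectively. So the
convex regular polygon is the only stable closed elastic curve. In
\ref{sub:planar} the planar case is deduced.

\section{Flows on closed discrete curves}\label{sec:flows}

\subsection{The Lax matrix}

Fix $N\ge3$. We identify curves which differ by a translation, and we call $\g$
\emph{immersed} if $S_{j+1}\ne-S_j$ for all $j$. Let $\PP\subset(S^2)^N$ be the
set of closed immersed curves. The edges of such a curve are not all parallel.
Hence $\PP$ is a manifold of dimension $2N-3$, on which $SO(3)$ acts freely. The
function
\[
E=-\sum_j\log\frac{1+\langle S_{j-1},S_j\rangle}{2}
\]
is nonnegative and proper on $\PP$.

Let $\T_n$ be the space of real homogeneous polynomials of degree $n$ in
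$\cos\theta$ and $s:=\sin\theta$. It has dimension $n+1$ and consists of the
trigonometric polynomials with frequencies $n,n-2,\dots,-n$. We put $\T_n=0$ for
$n<0$. Divisibility refers to binary forms. So a nonzero element of $\T_n$ has
$n$ zeros, counted modulo $\pi$ and including $\theta=\pm i\infty$. We say that
it has \emph{full degree} if the frequency $n$ occurs, that is, if
$\pm i\infty$ are not among the zeros. If $h$ is a quotient of two elements of
$\T_n$ and the denominator has full degree, then integration around a period
strip gives
\begin{equation}\label{eq:res}
\sum_{x\bmod\pi}\Res_x h\,d\theta=\frac{h(-i\infty)-h(i\infty)}{2i}
=\Im h(-i\infty).
\end{equation}

We identify $\R^3$ with the imaginary quaternions and define
\[
L_j=e^{\theta S_j}=\cos\theta+S_j\sin\theta,\qquad
M=L_N\cdots L_1,\qquad T=\Re M\in\T_N .
\]
The following factorization is well known from loop groups \cite{PS} and from
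quantum signal processing \cite{LYC,Ha}.

\begin{lemma}\label{lem:factor}
Let $M\in\T_N\otimes\HH$ satisfy $M(0)=1$ and $|M|=1$ on $\R$. Then
$M=L_N\cdots L_1$ for some unit vectors $S_j$. If the frequency $N$ occurs in
$M$, then the $S_j$ are unique and depend smoothly on $M$.
\end{lemma}

\begin{proof}
Let $A\cos N\theta+B\sin N\theta$ be the top part of $M$. The frequency $2N$
does not occur in $|M|^2$, so $|A|=|B|$ and $\langle A,B\rangle=0$. Hence $B=SA$
with a unit vector $S\in\R^3$, and the top part is $e^{N\theta S}A$. Then
$e^{-\theta S}M\in\T_{N-1}\otimes\HH$, and existence follows by induction.

Conversely, let $M=e^{\theta S}\tilde M$ with $\tilde M\in\T_{N-1}\otimes\HH$.
Writing $\tilde M=\sum_r e^{r\theta S}C_r$ we get $A=C_{N-1}$ and $B=SA$. If
$A\ne0$, then $S=BA^{-1}$ and the frequency $N-1$ occurs in $\tilde M$. Again we
conclude by induction.
\end{proof}

\subsection{The flows}

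Define $a_r$ and $h_r$ for $0\le r<N/2$ by
\begin{gather*}
T=\Re\bigl(a_0e^{iN\theta}+a_1e^{i(N-2)\theta}+\cdots\bigr),\\
\log(a_0+a_1z+\cdots)=h_0+h_1z+\cdots .
\end{gather*}
As a complex $2\times2$ matrix, $L_j=e^{i\theta}\Pi_j+e^{-i\theta}(1-\Pi_j)$,
where $\Pi_j$ is a Hermitian projection of rank one and
$\tr\Pi_{j-1}\Pi_j=\frac12(1+\langle S_{j-1},S_j\rangle)$. Therefore
$a_0=\tr(\Pi_N\cdots\Pi_1)$ and
\begin{equation}\label{eq:energy}
|a_0|^2=\prod_j\frac{1+\langle S_{j-1},S_j\rangle}{2}=e^{-E}.
\end{equation}
In particular $\g$ is immersed if and only if $T$ has full degree. In this case
the $h_r$ are defined, $h_0$ modulo $2\pi i$.

\begin{definition}
Let $1\le m\le N/2$. A \emph{flow of order at most $m$} is a flow
\[
\dot S_j=S_j\times\frac{\partial H}{\partial S_j},\qquad
H=\Re\sum_{r<m}\beta_rh_r,\qquad 0\ne\beta\in\C^m .
\]
A curve $\g\in\PP$ is \emph{invariant} under this flow if it moves rigidly, that
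is, if $\dot S_j=S_j\times v$ for all $j$ and some $v\in\R^3$.
\end{definition}

The vector $v$ is a Lagrange multiplier for the closing condition
$\sum S_j=0$. So the invariant curves are the critical points of $H$ on $\PP$.

These are the flows of the lattice Heisenberg magnet. They are local, they
commute, and they conserve $T$ \cite{FT}. For their geometry see
\cite{DS,BS,Ho,HK}. The functions $\Re h_0=-E/2$ and $\Im h_0$ generate multiples
of the Hashimoto flow and of the tangential flow,
\[
\dot\g_j=\frac{S_{j-1}\times S_j}{1+\langle S_{j-1},S_j\rangle},\qquad
\dot\g_j=\frac{S_{j-1}+S_j}{1+\langle S_{j-1},S_j\rangle},
\]
and the discrete mKdV flow appears at order two. These facts explain the
terminology, but the proofs below do not use them.

\section{A convexity theorem}\label{sec:convex}

We have $M'(0)=\sum S_j$ and $|\Im M|^2=1-T^2$. Hence the edges close up if and
only if $\Im M=s^2W$ with $W\in\T_{N-2}^3$, and this happens if and only if
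$T=1+O(\theta^4)$. This is the discrete form of the closing condition of
Grinevich and Schmidt \cite{GS97}. So $T$ lies in the compact convex set
\[
K=\{T\in\T_N:\ |T|\le1\text{ on }\R,\ \ T=1+O(\theta^4)\}.
\]
Let $K^*$ be the set of those $T\in K$ which have full degree. By lemma
\ref{lem:factor}, the map $\g\mapsto(T,W)$ is a homeomorphism from $\PP$ onto
the set of solutions of
\begin{equation}\label{eq:squares}
|W|^2=\frac{1-T^2}{s^4},\qquad T\in K^*,\quad W\in\T_{N-2}^3 .
\end{equation}
We therefore need some facts about sums of three squares.

\subsection{Sums of three squares}

For $n\ge1$ let $\NN$ be the set of nonzero elements of $\T_{2n}$ which are
nonnegative on $\R$. Results related to the next lemma, on the absence of
spurious local minima, can be found in \cite{LYP,BSVZ}.

\begin{lemma}\label{lem:squares}
The map $\sigma:\T_n^3\setminus\{0\}\to\NN$, $W\mapsto|W|^2$, is surjective,
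proper and open, and its fibres are connected. If the greatest common divisor $D$
of the components of $W$ has degree $d$, then the image of $d\sigma$ at $W$ is
$D\,\T_{2n-d}$.
\end{lemma}

\begin{proof}
Properness is clear. We have $d\sigma(w)=2D\langle W/D,w\rangle$. Two generic
linear combinations of the components of $W/D$ are coprime forms of degree
$n-d$. They generate all forms of degree at least $2(n-d)$, which gives the
image of $d\sigma$.

We write $W=(u,f)$ with $u$ real and $f$ complex valued, so that
$|W|^2=u^2+|f|^2$. The zeros of $F\in\NN$ come in $n$ conjugate pairs, where a
real zero of order $2r$ counts as $r$ pairs. The solutions of $|f|^2=F$ are
obtained by choosing one zero from each pair and a phase. In particular $\sigma$
is onto. Since zeros depend continuously on the coefficients, we also get:
\begin{itemize}
\item[$(*)$] If $F_\nu\to|f|^2$ in $\NN$, then $F_\nu=|f_\nu|^2$ with
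$f_\nu\to f$. Every path in $\NN$ which starts at $|f|^2$ lifts to a path which
starts at $f$.
\end{itemize}

\emph{Openness.} Let $F_\nu\to|W|^2$ in $\NN$. Write $W=G\,(u,f)$, where the
real form $G$ has only real zeros and $(u,f)$ has none. The smooth curves
$\pm(u,f)/|(u,f)|$ do not cover the sphere. So after a rotation $f$ has no real
zero. By separating the zeros we write $F_\nu=A_\nu B_\nu$ with real forms
$A_\nu\to G^2$ and $B_\nu\to u^2+|f|^2$. For large $\nu$ we have $B_\nu>u^2$ on
$\R$, and hence $A_\nu\ge0$. By $(*)$, $A_\nu=|G_\nu|^2$ with $G_\nu\to G$. Put
$u_\nu=u\Re G_\nu$. Then
\[
F_\nu-u_\nu^2\ge A_\nu(B_\nu-u^2)\ge0,\qquad F_\nu-u_\nu^2\to|Gf|^2 .
\]
By $(*)$ again, $F_\nu=u_\nu^2+|f_\nu|^2$ with $(u_\nu,f_\nu)\to W$.

\emph{One connected fibre.} We use the affine coordinate $x=\tan\theta$ and take
$F=\prod_{j=1}^n((x-j)^2+\varepsilon^2)$ with small $\varepsilon>0$. Given a
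solution $(u,f)$, we lift the path $F-t^2u^2$ from $t=1$ to $t=0$. This joins
the solution to one with $u=0$. It remains to see that the zero of $f$ near a
given integer $r$ can be replaced by its conjugate.

Put $u_r=\prod_{j\ne r}(x-j)$ and $t_0^2=\min_\R F/u_r^2$. Evaluating at $x=r$
gives $t_0^2\le2\varepsilon^2$. Since $F/u_r^2\ge(x-r)^2+\varepsilon^2$, the
minimum is attained within distance $\varepsilon$ of $r$. For $0\le t\le t_0$
the nonnegative polynomial $F-t^2u_r^2$ is close to $\prod(x-j)^2$, so it has
one pair of zeros near each $j$. At $t=t_0$ the pair near $r$ is real. Now let
$t$ run from $0$ to $t_0$ and back. On the way back we may follow the other zero
of this pair and keep all remaining choices. So the fibre over $F$ is connected.

\emph{All fibres.} The squarefree elements of $\NN$ form a dense open set. It is
connected, since such a form is given by a positive factor and $n$ distinct
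points $x$ of the upper half plane. Over this set $D=1$, so $\sigma$ is a proper
submersion, and all its fibres are connected. Suppose that some other fibre is
separated by two disjoint open sets. Nearby fibres lie in their union by
properness, and meet both by openness. This contradicts the density of the
squarefree forms.
\end{proof}

\subsection{The spectral map}

Let $\Phi(\g)=T$.

\begin{theorem}\label{thm:convex}
The image of the set of all closed curves under $\Phi$ is the convex set $K$.
The map $\Phi:\PP\to K^*$ is surjective, proper and open, and all its fibres are
connected.
\end{theorem}

\begin{proof}
For $T\in K$ we can solve $|W|^2=(1-T^2)/s^4$ and factorize $M=T+s^2W$ by lemma
\ref{lem:factor}. By (\ref{eq:squares}), the map $\Phi:\PP\to K^*$ is the
pullback of $\sigma$ along the continuous map $T\mapsto(1-T^2)/s^4$. So it
inherits the properties in lemma \ref{lem:squares}.
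\end{proof}

Without the closing condition, the surjectivity is essentially the completion
theorem of quantum signal processing \cite{LYC,Ha}.

For $T\in K^*$ the form $1-T^2$ is not a square. Otherwise $T$ would be the real
part of a Laurent polynomial in $e^{i\theta}$ of modulus one, which must be a
monomial. But $\cos(N\theta+\alpha)$ does not lie in $K$. So we can write
\begin{equation}\label{eq:pell}
1-T^2=s^4D_T^2R,\qquad R\in\T_{2g+2},\quad D_T\in\T_{N-3-g},\quad g\ge0,
\end{equation}
where $R$ is squarefree and positive on $\R$.

\begin{definition}
The number $g$ in (\ref{eq:pell}) is the \emph{genus} $g(T)$. The \emph{genus}
of a curve $\g=(T,W)$ is $g(\g)=N-3-\deg D$, where $D$ is the greatest common
divisor of the components of $W$. The \emph{core} of $T$ is
\[
C_T=\{(T,D_TW_0):\ |W_0|^2=R\}\subset\PP .
\]
\end{definition}

Since $D$ divides $D_T$, we have $g(\g)\ge g(T)$, with equality exactly on the
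core. By lemma \ref{lem:squares}, the core is a compact connected manifold of
dimension $3(g+2)-(2g+3)=g+3$.

\begin{lemma}\label{lem:tangent}
The tangent space of $\PP$ at $\g=(T,W)$ consists of the variations
$\delta T=s^4\tau$, $\delta W=w$ with
\begin{equation}\label{eq:tangent}
T\tau+\langle W,w\rangle=0,\qquad\tau\in\T_{N-4},\quad w\in\T_{N-2}^3 .
\end{equation}
The image of $d\Phi$ is $s^4D\,\T_{g(\g)-1}$. In particular $g(\g)$ is the rank
of $d\Phi$.
\end{lemma}

\begin{proof}
Equation (\ref{eq:tangent}) is the linearization of (\ref{eq:squares}). Let
$d=\deg D\le N-3$. The terms $\langle W,w\rangle$ fill the subspace
$D\,\T_{2N-4-d}$ of $\T_{2N-4}$, which has codimension $d$. A common zero of $T$
and $D$ would be a zero of $T^2+s^4|W|^2=(\cos^2\theta+\sin^2\theta)^N$. As $T$
has full degree, $T$ and $D$ are therefore coprime.

So the map $\tau\mapsto T\tau\bmod D$ has the kernel $D\,\T_{N-4-d}$, and its
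rank is $d$. Hence the left hand side of (\ref{eq:tangent}) takes all values in
$\T_{2N-4}$, and (\ref{eq:squares}) defines a manifold with the tangent space
(\ref{eq:tangent}). By lemma \ref{lem:factor} this manifold is diffeomorphic to
$\PP$. The possible $\tau$ form the kernel just found.
\end{proof}

\section{Closed invariant curves of arbitrary order}\label{sec:invariant}

\subsection{Genus and minimizers}\label{sub:criterion}

\begin{proposition}\label{prop:genus}
A curve $\g\in\PP$ is invariant under some flow of order at most $m$ if and only
if $g(\g)\le2m-1$.
\end{proposition}

\begin{proof}
The passage from $(a_0,\dots,a_{m-1})$ to $(h_0,\dots,h_{m-1})$ is a local
diffeomorphism. So $\g$ is invariant if and only if the differential of
$(a_0,\dots,a_{m-1}):\PP\to\C^m$ is not onto. By lemma \ref{lem:tangent},
$\delta T=s^4Du$ with arbitrary $u\in\T_{g-1}$, where $g=g(\g)$. If $g<2m$, the
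differential cannot be onto. If $g\ge2m$, the first $m$ Fourier coefficients of
$u$ are arbitrary complex numbers. Since $s^4D$ has full degree, the same holds
for $s^4Du$.
\end{proof}

Following Lax \cite{La}, one can look for invariant curves by minimizing one
integral while the lower ones are fixed. Theorem \ref{thm:convex} turns this
into a linear problem on a convex set.

\begin{theorem}\label{thm:min}
Let $m\ge2$, $N>2m+2$ and $0\ne\beta\in\C$. Let $X\subset\PP$ be a nonempty
common level set of $h_0,\dots,h_{m-2}$. Then every local minimizer of
$\Re(\beta h_{m-1})$ on $X$ is a global minimizer. The minimizers have genus at
most $2m-1$. They form a single fibre of $\Phi$, and hence a connected set.
\end{theorem}

\begin{proof}
We have $X=\Phi^{-1}(K')$, where $K'\subset K^*$ is the compact convex set on
which $a_0\ne0,a_1,\dots,a_{m-2}$ take given values. On $K'$ the function
$h_{m-1}=a_{m-1}/a_0+\mathrm{const}$ is affine. Since $\Phi:X\to K'$ is open, a
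local minimizer is mapped to a local, hence global, minimizer on $K'$. At a
minimizer the differential of $(a_0,\dots,a_{m-1})$ is not onto, so the genus is
at most $2m-1$.

Let $T_1$ and $T_2$ be minimizers in $K'$. Then so is $T=(T_1+T_2)/2$. Write
$1-T^2=s^4G^2|f|^2$, where $G$ has only real zeros and all zeros of $f$ lie in
the upper half plane. The components of $W=G\,(0,f)$ have the greatest common
divisor $G$. The curve $(T,W)$ is a minimizer, so $\deg G\ge N-2m-2$. From
$|T\pm(T_1-T)|\le1$ we get $|T_1-T|\le1-|T|\le1-T^2$ on $\R$. Therefore $T_1-T$
has at least $4+2\deg G\ge2N-4m$ real zeros. But it lies in $\T_{N-2m+2}$, and
$N-2m+2<2N-4m$. Hence $T_1=T=T_2$.
\end{proof}

\subsection{Folding patterns}\label{sub:folding}

We now construct elements of $K^*$ from the shape of the set
$\Sigma=T^{-1}([-1,1])\subset\C$. Descriptions of this kind go back to Marchenko
and Ostrovskii \cite{MO}. See \cite{GS95} for the nonlinear Schr\"odinger
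equation and \cite{BG} for the Pell--Abel equation.

\begin{definition}
We call $T\in K^*$ \emph{tame} if $T^2=1$ and $T''\ne0$ at every non-real zero
of $T'$. A \emph{folding pattern} is a sequence of closed intervals
$I_0,\dots,I_g\subset[0,N)$, ordered from left to right, with positive lengths,
disjoint interiors and integer midpoints, such that $0\in I_0$.
\end{definition}

\begin{proposition}\label{prop:fold}
The tame polynomials of genus $g$ are in bijection with the folding patterns of
$g+1$ intervals. The bijection has the following properties.

a) Modulo $\pi$, the part of $\Sigma$ in the upper half plane $\C_+$ consists of
$g+1$ disjoint slits attached to the real axis, one for each interval.

b) The order of $1-T$ at $0$ is $2\nu+2$, where $\nu$ is the number of intervals
in the component of $\bigcup I_j$ which contains $0$.

c) If an interval has length $2k$ with $k\in\Z$, then its slit contains exactly
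$k-1$ double zeros of $1-T^2$ in $\C_+$.
\end{proposition}

\begin{proof}
Let $T$ be tame. As a function of $\zeta=e^{i\theta}$ it is rational, with poles
of order $N$ at $0$ and $\infty$. All its finite critical values lie in
$[-1,1]$. Every component of the preimage of $\hat\C\setminus[-1,1]$ contains a
pole, and the unit circle, on which $|T|\le1$, separates the two poles. So the
part $\Omega$ of this preimage in $|\zeta|<1$ is connected, and it covers
$\hat\C\setminus[-1,1]$ with a single branch point of order $N$. Hence there is
a conformal map $z$ from $\Omega$ onto the unit disc with $T=(z^N+z^{-N})/2$.
The involution $\zeta\mapsto-\zeta$ acts as $z\mapsto-z$. Putting
$z=e^{i\pi p/N}$ we obtain a conformal map $p\mapsto\theta(p)$ from $\C_+$ onto
$\C_+\setminus\Sigma$ with
\[
T(\theta(p))=\cos\pi p,\qquad\theta(p+N)=\theta(p)+\pi .
\]

By tameness $\Sigma\cap\C_+$ is a one-dimensional manifold with boundary. Its
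boundary points are the simple zeros of $1-T^2$, and there are $g+1$ of them
modulo $\pi$. Since $\Omega$ is connected and simply connected, each component
of $\Sigma\cap\C_+$ is a slit which joins one of these points to the real axis.

The map $\theta(p)$ extends continuously to real $p$. There it runs along the
real axis and goes up and down each slit. So each slit corresponds to an
interval. Both sides of the slit are parametrized by the length element
$|dT|/(\pi\sqrt{1-T^2})$. Hence $\theta(p)$ is symmetric about the midpoint of
the interval, and the midpoint corresponds to the tip. It is an integer, since
$T=\pm1$ at the tip.

If $1-T$ has order $2\nu+2$ at $0$, then $2\nu+2$ branches of $\Sigma$ meet
there, so that $\nu\ge1$ slits start at $0$. We shift $p$ by an even integer
such that $p=0$ is the first parameter with $\theta(p)=0$. The intervals in
$[0,N)$ then form a folding pattern, and a) and b) hold. The double zeros on a
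slit correspond to the symmetric pairs of integers in the interior of its
interval, the midpoint excluded. This gives c).

Conversely, let a pattern be given, and extend it with period $N$. Take the
closed upper half plane modulo $2N$, add the point $i\infty$, and fold every
interval at its midpoint. The result is a closed disc. We glue it to its mirror
image along the boundary. The flat metric $|dp|$ has two cylindrical ends and
finitely many cone points. So it turns this sphere into a Riemann surface, on
which $\cos\pi p$ is meromorphic with two poles of order $N$. There is a unique
coordinate $\zeta=e^{i\theta}$ in which the disc is $|\zeta|\le1$, its pole is
$\zeta=0$, and $p=0$ is $\zeta=1$. The shift $p\mapsto p+N$ is an involution
which fixes the poles, so it is $\zeta\mapsto-\zeta$.

Therefore $T=\cos\pi p$ lies in $\T_N$, has full degree, and satisfies $|T|\le1$
on $\R$. The cone angle at $\zeta=1$ is $2\pi(\nu+1)$. So $1-T$ has order
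$2\nu+2\ge4$ there, and $T\in K^*$. At a non-real point $\theta$ either $p$ is a
local coordinate, or the point is the midpoint $p_0$ of a fold and $(p-p_0)^2$
is one. Thus $T$ is tame of genus $g$, and its pattern is the given one.
Finally, for every tame $T$ the map $\theta(p)$ identifies the folded half plane
conformally with the upper half of the $\theta$-plane. So $T$ is determined by
its pattern.
\end{proof}

The interval $[0,2]$ together with short intervals around $3,\dots,g+2$ is a
folding pattern. So closed curves of every genus $0\le g\le N-3$ exist. In low
genus the construction gives all of them.

\begin{lemma}\label{lem:tame}
For $T\in K^*$ of genus $g$ we have $T'=s^3D_TQ$ with $Q\in\T_g$. If $1-T^2$ has
order $r\ge1$ at $x$, then the order of $Q$ at $x$ is $\lceil r/2\rceil-1$ for
$x\notin\pi\Z$, and $r/2-2$ for $x=0$. If $g\le1$, then $T$ is tame.
\end{lemma}

\begin{proof}
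The order of $T'$ at $x$ is $r-1$. The order of $s^3D_T$ is $\lfloor r/2\rfloor$
for $x\notin\pi\Z$, and $r/2+1$ for $x=0$. This proves the first two statements.
If $g\le1$, then $Q$ has no non-real zero. So a non-real zero of $T'$ is a zero
of $D_T$, and $r=2$ there.
\end{proof}

For $1\le k<N/2$ let $\{N/k\}$ be the planar curve with constant turning angle
$2\pi k/N$. We call it a \emph{regular star polygon}. It is multiply covered if
$k$ and $N$ are not coprime.

\begin{lemma}\label{lem:star}
The curves of genus zero are the regular star polygons. The pattern of $\{N/k\}$
is the single interval $[0,2k]$.
\end{lemma}

\begin{proof}
Let $\n$ be the unit normal of the plane of $\{N/k\}$ and $q=e^{\pi k\n/N}$.
Then $L_j=q^jL_0q^{-j}$, so $M=(-1)^k(L_0q^{-1})^N$. Thus $\Im M$ is a scalar
form of degree $N-1$ times $\Im(L_0q^{-1})$, and the genus is zero. Moreover
\[
T=(-1)^k\cos\Bigl(N\arccos\bigl(\cos\tfrac{\pi k}{N}\,\cos\theta\bigr)\Bigr).
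\]
The slit lies on the imaginary axis, and along it the arccosine decreases from
$\pi k/N$ to $0$. So the pattern is $[0,2k]$. These are all patterns with one
interval. A core of genus zero is a connected manifold of dimension three, so it
is a single orbit of $SO(3)$.
\end{proof}

\subsection{Deformation into the regular polygon}\label{sub:deform}

By (\ref{eq:energy}) we may regard $E=-2\log|a_0|$ as a function on the elements
of full degree in $\T_N$. It is invariant under translations of $\theta$. Put
$K_g=\{T\in K^*:g(T)\le g\}$.

\begin{lemma}\label{lem:descent}
A local minimizer of $E$ on $K_g$ is the polynomial of a regular star polygon
$\{N/k\}$. If $g\ge2$, then $k=1$.
\end{lemma}

\begin{proof}
Let $T$ be a local minimizer, and let $x$ be a zero of $U=1-T^2$ of order
$r\ge2$. For $\tilde T\in\T_N$ close to $T$ and $\theta$ close to $x$ we can
write
\begin{equation}\label{eq:weier}
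1-\tilde T^2=\varphi(\theta)\,(y^r+c_2y^{r-2}+\dots+c_r),\qquad
y=\theta-\tilde x .
\end{equation}
Here $\varphi$ does not vanish, $\tilde x$ is the mean of the $r$ zeros near
$x$, and all data depend analytically on $\tilde T$. The $c_j$ are real for real
$x$, and they are conjugate for conjugate $x$. At $\tilde T=T$ we have
\begin{equation}\label{eq:jet}
-2T\,\delta T=\delta U
=\varphi\,(\delta c_2\,y^{r-2}+\dots+\delta c_r)+O(y^{r-1}).
\end{equation}
Let $\Delta$ be the real form which has a zero of order $r-1$ at each such $x$,
and no other zeros. It divides $T'$, so $\deg\Delta\le N$. By (\ref{eq:jet}),
the collection $c$ of all the $c_j$ is a map to $\R^{\deg\Delta}$ whose
differential has the kernel $\Delta\,\T_{N-\deg\Delta}$. Hence $c$ is a
submersion.

Call $\tilde T$ \emph{admissible} if all real zeros of $1-\tilde T^2$ have even
order, one real zero near $0$ has order at least four, and there are at most
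$2g+2$ zeros of odd order. A small translate of an admissible $\tilde T$ lies in
$K_g$. So $E(\tilde T)\ge E(T)$ for all admissible $\tilde T$ near $T$.

All points of the manifold $c=0$ are admissible. If $\deg\Delta<N$, then
$\delta a_0$ takes every complex value on its tangent space, so $E$ can be
decreased. Therefore $\deg\Delta=N$. This means that all zeros of $T'$ are
multiple zeros of $U$. Now (\ref{eq:res}) gives
\[
\delta E=-2\Re\frac{\delta a_0}{a_0}
=2N\sum_x\Res_x\frac{\delta T}{T'}\,d\theta
=2N\sum_x\Res_x\frac{\delta U}{U'}\,d\theta .
\]
By (\ref{eq:jet}), the residue at $x$ is $\delta c_2/r$ plus a linear
combination of $\delta c_3,\dots,\delta c_r$.

Using a smooth local section of $c$, we split the zero $x$, and also its
conjugate if $x$ is not real. We keep the orders of all other zeros. For the
polynomial in (\ref{eq:weier}) we take
\[
(y+2\varepsilon)^{r-2}\bigl(y-(r-2)\varepsilon\bigr)^2\quad(r\ge3),\qquad
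y^2-\varepsilon^2\quad(r=2),
\]
with small real $\varepsilon$. In both cases $c_2$ is a negative multiple of
$\varepsilon^2$, and $c_j=O(\varepsilon^3)$ for $j\ge3$. So the splitting
decreases $E$.

The first splitting does not change the number of zeros of odd order. It is
admissible unless $x=0$ and $r=4$. Hence $U$ has order four at $0$, and all its
other multiple zeros are double. From $\deg\Delta=N$ we see that there are $N-3$
double zeros. So there are two simple zeros, $g(T)=0$, and $T$ belongs to some
$\{N/k\}$. If $k\ge2$, there is a non-real double zero by proposition
\ref{prop:fold} c). The second splitting at this zero produces genus two, so it
is admissible if $g\ge2$.
\end{proof}

\begin{theorem}\label{thm:deform}
Let $g\ge2$ and $E_0\in\R$. If the set
\[
Y=\{\g\in\PP:\ g(\g)\le g,\ E(\g)\le E_0\}
\]
is not empty, then it is path connected and contains the convex regular $N$-gon.
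In particular, for $m\ge2$ the closed curves which are invariant under some flow
of order at most $m$ form a path connected set. For $g=1$, every path component
of $Y$ contains a regular star polygon.
\end{theorem}

\begin{proof}
The genus is the rank of $d\Phi$, and $E$ is proper. So $Y$ is compact and
semialgebraic, and so is $\Phi(Y)=K_g\cap\{E\le E_0\}$.

Let $\g=(T,DW_0)\in Y$, where $D$ is the greatest common divisor. By lemma
\ref{lem:squares}, the curves $(T,DW_1)$ with $|W_1|^2=|W_0|^2$ form a connected
subset of $Y$. It contains $\g$ and the core $C_T$. So the fibres of $\Phi$ on
$Y$ are connected. By compactness, $\Phi$ induces a bijection between the
components of $Y$ and those of $\Phi(Y)$.

A semialgebraic set has finitely many components, and they are path connected.
On each component of $\Phi(Y)$ the function $E$ attains its minimum, at a point
which is a local minimizer on $K_g$. The assertions now follow from lemma
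\ref{lem:descent} and proposition \ref{prop:genus}.
\end{proof}

\section{Closed discrete elastic curves}\label{sec:elastic}

\subsection{Classification}\label{sub:class}

\begin{definition}
A curve $\g\in\PP$ is an \emph{elastic rod} if it is invariant under a flow of
order one. It is an \emph{elastic curve} if it is a critical point of $E$.
\end{definition}

These rods are the centre lines of the rods in \cite{BS}, together with the
limiting case in which $H$ does not involve $E$.

\begin{theorem}\label{thm:class}
Let $N\ge3$.

a) The closed elastic rods are the regular star polygons and the curves in the
cores of the patterns
\[
I_0=[0,2k],\qquad I_1=[2k+l-b,\ 2k+l+b],
\]
where $k,l\ge1$ are integers, $0<b\le l$ and $2k+l+b<N$. These cores are
pairwise disjoint, and modulo rotations each of them is a circle.

b) The closed elastic curves are the regular star polygons and the rods with
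$b=l$. So there is exactly one further family $C_{k,l}$ of elastic curves for
each pair $k,l\ge1$ with $k+l<N/2$.
\end{theorem}

\begin{proof}
a) By proposition \ref{prop:genus} the rods are the curves of genus at most one.
Genus zero is covered by lemma \ref{lem:star}. Let $\g=(T,DW_0)$ have genus one.
Then $|W_0|^2$ is a form of degree four without real zeros. It is not a square,
so it is squarefree. Hence $g(T)=1$ and $\g\in C_T$. By lemma \ref{lem:tame} and
proposition \ref{prop:fold}, the possible $T$ correspond to the patterns with
two intervals, and these are the ones listed. Each core is a compact connected
manifold of dimension four with a free action of $SO(3)$. So its quotient is a
circle.

b) In genus zero $d\Phi=0$, and hence $dE=0$. In genus one $Q$ is a multiple of
$\sin(\theta-\theta_1)$ with real $\theta_1$. By lemma \ref{lem:tangent} the
image of $d\Phi$ is spanned by
\[
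\delta T=\frac{\sin\theta}{\sin(\theta-\theta_1)}\,T' .
\]
Letting $\theta\to-i\infty$ we get $\delta a_0/a_0=iNe^{i\theta_1}$, so
$\delta E=2N\sin\theta_1$. Thus $\g$ is elastic if and only if $Q(0)=0$. By lemma
\ref{lem:tame} this means that $1-T$ has order six at $0$. By proposition
\ref{prop:fold} b) it means that $I_1$ touches $I_0$, that is, $b=l$.
\end{proof}

The condition $Q(0)=0$ is the discrete form of an observation of Calini and Ivey
\cite{CI05}: a smooth rod is an elastic curve when the two zeros of the
quasimomentum differential coincide.

\begin{remark}
The list of elastic curves is the same in every dimension $d\ge3$. Indeed, the
Euler--Lagrange equation expresses $S_{j+1}$ as a linear combination of
$S_{j-1}$, $S_j$ and the multiplier $v$. So a closed elastic curve in $\R^d$
spans at most three dimensions.
\end{remark}

\begin{remark}
For $N=5$ the elastic curves are the pentagon, the pentagram and $C_{1,1}$. On
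$C_{1,1}$ one has $T'=-\frac{15}{8}\sin^5\theta$, and hence
$E=2\log\frac{128}{3}$.
\end{remark}

\subsection{The second variation}\label{sub:index}

\begin{theorem}\label{thm:index}
The bending energy is a Morse--Bott function on $\PP$. Its index is $2k-2$ at
$\{N/k\}$ and $2(k+l)-3$ along $C_{k,l}$. In particular the convex regular
$N$-gon is the only local minimizer.
\end{theorem}

\begin{proof}
Let $\g=(T,W)$ be elastic of genus $g\in\{0,1\}$. Write $W=DW_0$ with $D=D_T$,
and $R=|W_0|^2$. We have seen that $Q$ is a multiple of $s^g$. So we can
normalize $D$ such that
\begin{equation}\label{eq:Tprime}
T'=Ns^{3+g}D .
\end{equation}
By lemma \ref{lem:tame}, $1-T^2$ has order $4+2g$ at $0$ and order at most two
at all other zeros. So the zeros $x$ of $D$ are simple, and $R(x)\ne0$ and
$T(x)^2=1$ hold there. Define a real linear functional on $\T_{2N-4}$ by
\[
\mu(f)=\sum_{D(x)=0}\mu_xf(x),\qquad
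\mu_x=-N\Res_x\frac{s^4}{TT'}\,d\theta\ne0 .
\]
It vanishes on the multiples of $D$. At a real zero $x$ the function $T^2$ has a
maximum, so $TT'$ changes sign from plus to minus. Hence $\mu_x>0$ for real $x$.

For $\tau\in\T_{N-4}$ let $\eta(\tau)$ be the value of $s^4\tau/T$ at
$-i\infty$. The poles of $s^4\tau/T'$ are zeros of $D$, so (\ref{eq:res}) gives
\begin{equation}\label{eq:mu}
\mu(T\tau)=-N\Im\frac{\eta(\tau)}{iN}=\Re\eta(\tau).
\end{equation}
Let $(T+s^4\tau,W+w)$ be a curve near $\g$. Equation (\ref{eq:squares}) reads
\[
2T\tau+s^4\tau^2+2\langle W,w\rangle+|w|^2=0 .
\]
We apply $\mu$, use (\ref{eq:mu}), and obtain
$-2\Re\eta=\mu(|w|^2+s^4\tau^2)$. The energy changes by
\[
-2\Re\log(1+\eta)=\mu(|w|^2+s^4\tau^2)+\Re\eta^2+O(|\eta|^3).
\]
On the tangent space we have $\tau=\lambda D$ with real $\lambda$, where
$\lambda=0$ if $g=0$. There $\mu(s^4\tau^2)=0$, and $\eta=i\lambda$ by
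(\ref{eq:Tprime}). So half the Hessian of $E$ is the quadratic form
$\mu(|w|^2)-\lambda^2$.

We extend the scalar product bilinearly to $\C^3$. Equation (\ref{eq:tangent})
says $\langle W_0,w\rangle=-\lambda T$. So at each zero $x$ of $D$
\[
w(x)=w_x-\lambda\frac{T(x)}{R(x)}W_0(x)\quad\text{with}\quad w_x\perp W_0(x),
\]
and $\langle w(x),w(x)\rangle=\langle w_x,w_x\rangle+\lambda^2/R(x)$. Let $g=1$.
Then (\ref{eq:pell}) and (\ref{eq:Tprime}) give $R\,T'^2=N^2s^4(1-T^2)$, and
therefore
\[
\frac{\mu_x}{R(x)}=-N\Res_x\frac{s^4T}{RT'}\,d\theta
=-\frac1N\Res_x\frac{TT'}{1-T^2}\,d\theta
=\frac{\operatorname{ord}_x(1-T^2)}{2N}.
\]
All zeros of $1-T^2$, except the four zeros of $R$, are zeros of $D$. Hence
$\sum_x\mu_x/R(x)=1-2/N$. In both cases half the Hessian is therefore
\begin{equation}\label{eq:hess}
\sum_{D(x)=0}\mu_x\langle w_x,w_x\rangle-\frac2N\lambda^2 .
\end{equation}

The vector $w_x$ is real for real $x$, and $w_{\bar x}=\overline{w_x}$. So the
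data $(\lambda,(w_x))$ lie in a real vector space of dimension
$g+2\deg D=2N-6-g$. They vanish if and only if $\tau=0$ and $w=Dw_0$ with
$\langle W_0,w_0\rangle=0$. This is the tangent space of the core, of dimension
$g+3$. As $\dim\PP=2N-3$, the data can be prescribed freely.

Since $R(x)\ne0$, the scalar product is nondegenerate on the plane
$W_0(x)^\perp$. Thus a real zero contributes the signature $(2,0)$ to
(\ref{eq:hess}), and a conjugate pair of zeros contributes $(2,2)$. So the
kernel of the Hessian is the tangent space of the core. The index is $g$ plus
twice the number of conjugate pairs. By proposition \ref{prop:fold} c) this
number is $k-1$ for $\{N/k\}$ and $k+l-2$ for $C_{k,l}$.
\end{proof}

Since $E$ is proper, it follows that the negative gradient flow of $E$ takes
almost every curve in $\PP$ to the convex regular $N$-gon.

\subsection{Planar curves}\label{sub:planar}

We return to the setting of \cite{HK}. The following is the discrete form of
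Euler's classification and of the stability results in \cite{Sa,AKS}.

\begin{theorem}\label{thm:planar}
The critical points of $E$ among the closed immersed curves in a plane are the
regular star polygons and the curves of $C_{k,k}$ with $1\le k<N/4$. All curves
of $C_{k,k}$ are planar. They have turning number zero, and index $2k-2$ with
respect to planar variations. The local minimizers in the plane are the regular
star polygons and the curves of $C_{1,1}$.
\end{theorem}

\begin{proof}
Let $\n$ be a unit vector and $\rho$ the rotation by $\pi$ about $\n$. The
curves in $\n^\perp$ are the fixed points of the involution
$S_j\mapsto-\rho S_j$, which preserves $E$. So a critical point in the plane is
a critical point in $\PP$. The involution acts by
\[
(T(\theta),W(\theta))\mapsto(T(-\theta),\rho W(-\theta)).
\]
The reflection $\theta\mapsto-\bar\theta$ reverses the order of the two slits at
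$0$. So the involution maps $C_{k,l}$ to $C_{l,k}$, and only $C_{k,k}$ can
contain planar curves.

On $C_{k,k}$ the polynomials $T$ and $R$ are even, and $D$ is odd by
(\ref{eq:Tprime}). Write
\[
W_0=A\cos^2\theta+B\cos\theta\sin\theta+C\sin^2\theta .
\]
As $|W_0|^2$ is even, $B$ is orthogonal to $A$ and $C$. So there is a unit
vector $\n$ orthogonal to $A$ and $C$ with $B=t\n$. Then
$W(-\theta)=\rho W(\theta)$, and the curve is planar.

The reflection $\theta\mapsto-\bar\theta$ exchanges the two slits, which are
disjoint modulo $\pi$. So it fixes no non-real zero of $1-T^2$ modulo $\pi$. In
particular $\tan^2\theta$ is not real at the zeros of
\[
R=|A|^2\cos^4\theta+\beta\cos^2\theta\sin^2\theta+|C|^2\sin^4\theta ,
\]
which means $|\beta|<2|A||C|$. Up to rotations about $\n$, the curves of
$C_{k,k}$ in $\n^\perp$ are given by $t$ and the oriented angle $\psi$ from $A$
to $C$, subject to $t^2+2|A||C|\cos\psi=\beta$. This is a single oval. So these
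curves form a connected set. It is invariant under the reflections of the plane,
since these extend to rotations of $\R^3$. Hence the turning number is zero.

A planar variation has even $\tau$, so $\lambda=0$, and it satisfies
$w_{-x}=\rho w_x$. By averaging, all data with these properties come from planar
variations. The non-real zeros of $D$ form $k-1$ quadruples
$\{\pm x,\pm\bar x\}$. Each quadruple contributes the signature $(2,2)$ to
(\ref{eq:hess}), and the real zeros contribute positive definite forms. So the
planar index is $2k-2$. The restriction of $E$ to the fixed point set is again a
Morse--Bott function, so $C_{1,1}$ consists of local minimizers.

Finally, $-\log\cos^2(\phi/2)$ is a convex function of the turning angle
$\phi\in(-\pi,\pi)$. So $\{N/k\}$ minimizes $E$ among the planar curves with its
turning number.
\end{proof}

\section{Conclusion}

For closed curves, the question of Hoffmann and Kutz becomes a question about
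trigonometric polynomials bounded by one. For the flows of order one this gave a
complete list of the invariant curves, and for the elastic curves also their
Morse indices. For the higher flows we obtained curves of every genus, the
uniqueness of minimizers up to isospectrality, and the connectedness of the set
of invariant curves. We do not have a list in this case. It would require
patterns for polynomials which are not tame, and the first case of interest is
that of the closed generalized elastic curves of \cite{HK}.

The inequality $|T|\le1$ comes from the fact that the Lax matrix is unitary. It
is not available for general curves in $\C^2$ or $\C P^1$, and our results do
not cover them. The Lax matrix stays unitary for equilateral curves in the
sphere $S^3$, where only the closing condition changes. It would be natural to
study this case next.

\end{document}
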